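\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Symm}[1]{\mathfrak{S}_{#1}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The $3$-Torsion in the Lower Homology of the Matching Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_n$ be the simplicial complex of matchings in $K_n$. Jonsson proved that $\tilde H_d(\M_n;\Z)$ is a nontrivial $3$-group for $\lceil\frac{n-4}{3}\rceil\le d\le\lfloor\frac{2n-9}{5}\rfloor$, and he conjectured that the group is elementary. We prove this in the whole interval and compute the rank. For fixed $k=3d-n+4$, the rank is an explicit polynomial in $n$ of degree $2k$. We then show that the $3$-primary part of $\tilde H_d(\M_n;\Z)$ remains elementary, with the same rank formula, for all $d\le\frac{4n}{9}-5$.
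\end{abstract}

\maketitle

\section{Introduction}

The faces of the \emph{matching complex} $\M_n$ are the sets of pairwise disjoint edges on $[n]=\{1,\dots,n\}$. Bouc \cite{Bouc} determined its rational homology. The integral homology vanishes below degree $\nu_n=\lceil\frac{n-4}{3}\rceil$ \cite{BLVZ}. By work of Bouc and of Shareshian and Wachs \cite{SW}, it is an elementary $3$-group in degree $\nu_n$ for $n\ge15$.

Put $k=3d-n+4$, so that $d=\nu_n$ corresponds to $k\in\{0,1,2\}$. Jonsson \cite{J1} proved that $\tilde H_d(\M_n;\Z)$ is a nontrivial $3$-group whenever $\nu_n\le d\le\lfloor\frac{2n-9}{5}\rfloor$, and he bounded its rank by a polynomial of degree $3k$. He left open whether these groups are elementary and later conjectured that they are \cite[Section 1.1]{J2}. The first case beyond the bottom degree is $\tilde H_7(\M_{22};\Z)$.

We determine all these groups. Define
\[
g_m(n)=\sum_{j=0}^m(-1)^{m-j}\frac{n!}{2^j\,j!\,(n-2j)!}
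\left(\binom{n-2j}{m-j}-\binom{n-2j}{m-j-1}\right),
\]
with $g_m=0$ for $m<0$, and let
\[
e_k(n)=\sum_{i\ge0}(-1)^i\bigl(g_{k-3i}(n)+g_{k-3i-1}(n)\bigr).
\]
For $k\ge0$, this is a polynomial in $n$ with leading term $n^{2k}/(2^kk!)$.

\begin{introthm}\label{main1}
If $\lceil\frac{n-4}{3}\rceil\le d\le\lfloor\frac{2n-9}{5}\rfloor$ and $k=3d-n+4$, then
\[
\tilde H_d(\M_n;\Z)\cong(\Z_3)^{e_k(n)}.
\]
\end{introthm}

For example, $e_1(12)=56$ and $e_1(15)=92$, in agreement with the computer calculations reported in \cite{J2}. The first new case is $\tilde H_7(\M_{22};\Z)\cong(\Z_3)^{801855}$.

The interval in Theorem~\ref{main1} ends where $5$-torsion is expected to begin \cite{J2}. For the $3$-primary part, we can replace the slope $2/5$ by $4/9$. Let $\Z_{(3)}$ be the localization of $\Z$ at $3$.

\begin{introthm}\label{main2}
If $d\le\frac{4n}{9}-5$ and $k=3d-n+4$, then
\[
\tilde H_d(\M_n;\Z_{(3)})\cong(\Z_3)^{e_k(n)}.
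\]
In this range and in that of Theorem~\ref{main1}, the dimension of $\tilde H_d(\M_n;\Z_3)$ is $g_k(n)+g_{k-1}(n)$.
\end{introthm}

In Section~\ref{maps-sec}, we map the homology over $\Z_3$ to an explicit algebra $\Gamma$. In Section~\ref{filt-sec}, we realize this map through a filtration coming from $\mathrm{SL}_2$. The filtration shows that the lowest obstruction to bijectivity cannot have the sign representation as a quotient. In Section~\ref{mod3-sec}, we use exact sequences to prove that an obstruction of small slope would produce such a quotient. Section~\ref{int-sec} passes to the integers.

Several tools are borrowed. The computations in Section~\ref{mod3-sec} are modelled on the 0-3-4 and 0-3-5-6 sequences \cite{Bouc,J1}, and the shift argument in Lemma~\ref{reg-lem} comes from the theory of FI-modules \cite{CE}. The complex $\LL$ below is a Littlewood complex in the sense of \cite{SSW}. Discarding Jordan blocks of size $p$ is the semisimplification of \cite{GK,GM}. The groups $H_*(\Symm n;E^{\otimes n})$ are studied as modules for the general linear group in \cite{CHN}.

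\subsection{Notation}

Let $\F=\Z_3$. For a finite set $S$, let $C(S)_u$ be the $\F$-span of the oriented matchings on $S$ that leave exactly $u$ vertices uncovered. The boundary $\partial$ raises $u$ by two. Write $H(S)_u$ for the homology and $H(n,u)=H([n])_u$. Thus
\[
H(n,u)=\tilde H_d(\M_n;\F),\qquad u=n-2d-2,\qquad k=\tfrac{n-3u}{2}+1 .
\]
We always assume $n\equiv u\pmod 2$, and we call $k$ the \emph{defect}. The parameter $r$ of \cite{J1} is $u-1$. The ranges in the two theorems are $0\le k\le u-3$ and $n\le9u-72$, respectively.

We write a matching as a monomial, with an anticommuting factor $e_{ij}$ for each edge and a factor $x_i$ for each uncovered vertex. Then $\partial e_{ij}=x_ix_j$. Classes on disjoint vertex sets can be multiplied, and $x_ix_j=0$ in homology. A product of spaces, such as $xH$, means the span of the products over all distributions of the vertices.

Let $\iota_{ij}$ be contraction with $e_{ij}$. It is a graded derivation $H(S)_u\to H(S\setminus\{i,j\})_u$. For a matching $\tau$, let $\iota_\tau$ be the corresponding composite. A class is \emph{primitive} if every $\iota_{ij}$ kills it.

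Put $\gamma(i;j,l)=e_{ij}x_l-e_{il}x_j$. We write $\gamma_3$ for any such cycle and $\gamma_5$ for any integral cycle in the graph $\M_5$. Powers denote products on disjoint vertex sets. Finally, $\det(S)$ is the sign representation of the symmetric group of $S$.

\subsection{Classical results}\label{classic-sec}

We use the following facts.

\begin{enumerate}
\item[(C1)] $H(n,u)=0$ if $k<0$ \cite{BLVZ}.
\item[(C2)] For $b\in S$, the 0-1-2 sequence
\[
\bigoplus_jH(S\setminus\{b,j\})_{u-2}\xrightarrow{\sum x_j}H(S\setminus b)_{u-1}\xrightarrow{x_b}H(S)_u\xrightarrow{(\iota_{bj})}\bigoplus_jH(S\setminus\{b,j\})_u
\]
is exact \cite{Bouc}.
\item[(C3)] For $u\ge3$, the integral homology at $(3u-2,u)$ is $\Z_3$. It is generated by $x\gamma_3^{u-1}$, and $\Symm{3u-2}$ acts by the sign \cite{Bouc}; see also \cite[Section 4.1]{J1}.
\item[(C4)] $\tilde H_3(\M_{12};\Z)$ is killed by $3$ \cite{SW}. This is our only computer-based input.
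\item[(C5)] For $0\le k\le u-3$, the integral homology is a $3$-group \cite{J1}.
\item[(C6)] The reduced integral homology of $\M_6$ is a lattice in the Specht module $S^{(3,2,1)}$, in degree one \cite{Bouc}.
\end{enumerate}

\section{Two maps that detect homology}\label{maps-sec}

\subsection{The algebra $\Gamma$}

Consider monomials in commuting variables $\xi_i$ and anticommuting variables $\varepsilon_{ij}=-\varepsilon_{ji}$ in which each vertex of $S$ occurs exactly once. Let $A^m_a(S)$ be the span of those with $m$ factors $\varepsilon$ and $a$ factors $\xi$, so that $|S|=a+2m$. Define $\iota_{ij}$ as contraction with $\varepsilon_{ij}$.

Let $\Gamma\subseteq A$ be the common kernel of the derivations $\sum_j\xi_j\iota_{bj}$, one for each vertex $b$. This is a subalgebra containing the $\xi_i$ and the elements
\[
\omega_{ijl}=\xi_i\varepsilon_{jl}+\xi_j\varepsilon_{li}+\xi_l\varepsilon_{ij}.
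\]
Call a graded subspace $Z\subseteq\Gamma$ \emph{admissible} if the following hold:
\begin{itemize}
\item $Z$ contains $1$ and is invariant under relabelling of vertices;
\item $Z$ is closed under the $\iota_{ij}$ and under multiplication by $\xi$ and $\omega$;
\item $\xi_b\sigma\in Z$ implies $\sigma\in Z$.
\end{itemize}
The algebra $\Gamma$ itself is admissible.

Let $T_i(Z^m)_a$ be the $i$th homology of the Koszul complex for multiplication by $\xi$, whose $i$th term is $\bigoplus_{|I|=i}\det(I)\otimes Z^m_{a-i}(S\setminus I)$.

\begin{lemma}\label{reg-lem}
Let $Z$ be admissible.
\begin{enumerate}
\item[(a)] $T_i(Z^m)_a=0$ for $a>m+i$. In particular, $Z^m_{a+1}=\xi Z^m_a$ for $a\ge m$.
\item[(b)] Let $m\ge1$ and $a\ge m+1$. The symmetric group acts trivially on $N^m_a=Z^m_a/\omega Z^{m-1}_{a-1}$. If $N^m_a\ne0$, then $N^m_{a+1}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, the Koszul complex on a nonempty set is that of a simplex and hence exact.

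Let $m\ge1$. Fix a vertex $b\notin S$ and put
\[
\begin{aligned}
D_a(S)&=Z^m_a(S\cup b)/\xi_bZ^m_{a-1}(S),\\
K_a(S)&=\ker\Bigl(\bigoplus_{j\in S}Z^{m-1}_a(S\setminus j)\xrightarrow{\sum\xi_j}Z^{m-1}_{a+1}(S)\Bigr).
\end{aligned}
\]
By admissibility, $(\iota_{bj})_j$ embeds $D_a$ in $K_a$, compatibly with multiplication by $\xi$.

For $a\ge m$, we have $T_1(Z^{m-1})_{a+1}=0$. Hence $K_a$ is spanned by tuples with entry $\xi_lz$ at $j$, entry $-\xi_jz$ at $l$, and no other entries. Such a tuple is the image of $\omega_{bjl}z$. It follows that $D_a=K_a$ and
\begin{equation}\label{span-eq}
Z^m_a(S\cup b)=\xi_bZ^m_{a-1}(S)+\sum_{j,l}\omega_{bjl}Z^{m-1}_{a-1}\qquad(a\ge m).
\end{equation}

The Koszul complex of $Z^m$ on $S\cup b$ is the mapping cone of multiplication by $\xi_b$, and this multiplication is injective. Therefore $T_i(Z^m)_a\cong T_i(D)_a$. For $a>m+i$, the latter equals $T_i(K)_a$. The map defining $K_a$ is onto for $a\ge m-1$. By the resulting long exact sequence, $T_i(K)_a$ lies between $T_{i+1}(Z^{m-1})_{a+1}$ and a sum of copies of $T_i(Z^{m-1})_a$. Both vanish by induction, which proves (a).

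For (b), apply \eqref{span-eq} twice. For any two vertices $b$ and $c$, the space $N^m_a$ is spanned by multiples of $\xi_b\xi_c$. Thus every transposition acts trivially.

Now let $\nu$ be a nonzero functional on $N^m_a$, regarded as an invariant functional on $Z^m_a$. The rule $\sum_j\xi_jz_j\mapsto\sum_j\nu(z_j)$ respects the Koszul relations, because $\nu(\xi_lz)=\nu(\xi_jz)$. Since $T_0$ and $T_1$ vanish in degree $a+1$, the rule defines a nonzero functional on $Z^m_{a+1}$. This functional kills $\omega Z^{m-1}_a=\xi\omega Z^{m-1}_{a-1}$.
\end{proof}

\subsection{The maps $\Psi$ and $\Psi^+$}

By (C3), we may identify $H(S)_u$ with $\det(S)$ when $|S|=3u-2$ and $u\ge3$. Using fixed additional vertices, define nonzero equivariant maps $H(S)_u\to\det(S)$ by
\[
\varphi(h)=\gamma_3^2h\quad(|S|=3u-2),\qquad \psi(h)=x\gamma_3^2h\quad(|S|=3u).
\]
Both maps are declared zero for other values of $|S|$.

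A class of defect zero is primitive by (C1), and hence a multiple of $x$ by (C2). Since $x_ix_j=0$, we obtain
\[
\psi(hh')=\pm\psi(h)\psi(h'),\qquad
\varphi(hh')=\pm\varphi(h)\psi(h')\pm\psi(h)\varphi(h').
\]
The signs depend only on the degrees.

For $h\in H(S)_u$ of defect $k$, define
\[
\Psi(h)=\sum_\tau\psi(\iota_\tau h)\,\varepsilon_\tau\xi_{S\setminus\tau}\in A^{k-1}_{3u},\qquad
\Psi^+(h)=\sum_\tau\varphi(\iota_\tau h)\,\varepsilon_\tau\xi_{S\setminus\tau}\in A^k_{3u-2},
\]
where $\xi_{S\setminus\tau}$ is the product of the $\xi_i$ over the vertices not covered by $\tau$. Orienting the edges of $\tau$ identifies $\det(S\setminus\tau)$ with $\det(S)$, so these are equivariant maps $H(S)\to A(S)\otimes\det(S)$. We suppress the factor $\det(S)$ in formulas, but it exchanges the trivial and the sign representation.

Both maps commute with the $\iota_{ij}$ up to sign. The Leibniz rule gives
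\[
\Psi(hh')=\pm\Psi(h)\Psi(h'),\qquad
\Psi^+(hh')=\pm\Psi^+(h)\Psi(h')\pm\Psi(h)\Psi^+(h').
\]
Also $\Psi(x)=0$, $\Psi^+(x)=\pm\xi$, and $\Psi(\gamma_3)=\pm\xi^3$. Put
\[
U=\ker\Psi\cap\ker\Psi^+ .
\]
This is an ideal closed under the $\iota_{ij}$, and $x\ker\Psi\subseteq U$.

\section{A filtration coming from $\mathrm{SL}_2$}\label{filt-sec}

Let $G$ be the algebraic group $\mathrm{SL}_2$ over $\F$. Let $E$ be its natural module, with basis $\xi,\zeta$ of weights $1,-1$. Write $\nabla(a)=\Sym^aE$ and $\Delta(a)=\nabla(a)^*$. We use the following standard facts \cite[Part II]{Jan}.
\begin{itemize}
\item Tensor powers of $E$ have good filtrations, that is, filtrations with factors $\nabla(a)$. The functors $\Ext^{>0}_G(\Delta(a),-)$ vanish on modules with a good filtration.
\item Let $O_tM$ be the largest submodule of $M$ with all weights at most $t$. On modules with a good filtration, $O_t$ is exact and $O_aM/O_{a-1}M\cong\nabla(a)\otimes\Hom_G(\Delta(a),M)$ naturally.
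\item If $\Ext^q_G(\Delta(a),M)\ne0$, then $M$ has a weight at least $a+2q$.
\end{itemize}

Define a complex $\LL(S)$ of $G$-modules by enlarging $A(S)$: each uncovered vertex may now carry any vector of $E$. The homological degree is the number of edges, and the differential is the derivation with
\[
\partial\varepsilon_{ij}=\xi_i\zeta_j-\zeta_i\xi_j .
\]
Let $\LL_a=\Hom_G(\Delta(a),\LL)$ be the subcomplex of highest weight vectors of weight $a$. If $|S|=n=a+2m$, then its top term is $A^m_a$, in degree $m$, and its top homology is $\Gamma^m_a$.

\subsection{The complexes $\LL_a$}

\begin{lemma}\label{group-lem}
Let $n=a+2m$. The hyperhomology $H_q(\Symm n;\LL_a)$ is zero for $q<m$. If $a\ge m$, then it is also zero for $q=m$, unless $m\in\{0,3\}$.
\end{lemma}

\begin{proof}
A term with $j\ge1$ edges is induced from the stabilizer of a matching. That stabilizer has a normal subgroup $(\Z_2)^j$ acting by a nontrivial character, so the term has no homology. Thus only $E^{\otimes n}$ matters. There is a spectral sequence converging to $H_*(\Symm n;\LL_a)$ with
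\[
\Ext^q_G\bigl(\Delta(a),H_i(\Symm n;E^{\otimes n})\bigr)
\]
in total degree $i-q$.

The ring $R=\bigoplus_nH_*(\Symm n;\F)$ is free graded commutative on the class in $H_0(\Symm1)$ and on iterated Dyer--Lashof operations applied to that class \cite{Nak}, \cite[Theorem I.4.1]{CLM}. Each generator of the second kind lies in some $H_i(\Symm j)$ with $i\ge j$. Equality holds for just one generator, which lies in $H_3(\Symm3)$ and has square zero.

The $G$-algebra $\bigoplus_nH_*(\Symm n;E^{\otimes n})$ is isomorphic as a ring to $R\otimes R$, with one factor for $\xi$ and one for $\zeta$. In particular, it is free over $\Sym E$. Filter it by the value of $n$ at which the $\Sym E$-module generators occur. This gives $H_i(\Symm n;E^{\otimes n})$ a filtration with factors $\nabla(n-j)\otimes Q_{i,j}$. Here $Q_{i,j}$ has weights in $[-j,j]$ and is zero for $i<j$. Moreover, $Q_{j,j}$ has the weight $-j$ only if $j\in\{0,3\}$.

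By the tensor identity, $\nabla(n-j)\otimes Q_{i,j}$ is the cohomology of a vector bundle on $\mathbb P^1$ filtered by line bundles of degree $l=n-j+w$, where $w$ runs through the weights of $Q_{i,j}$. There are two kinds of contributions.
\begin{itemize}
\item If $l\ge0$, then the line bundle contributes $\nabla(l)$. This requires $q=0$ and $a=l\ge n-2j$, so $i\ge j\ge m$. Equality forces $i=j=m=-w$ and hence $m\in\{0,3\}$.
\item If $l\le-2$, then it contributes $\Delta(-l-2)$ in cohomological degree one. This requires $2q\le-l-a\le2j-n-a$, so $i-q\ge m+a$.
\end{itemize}
Both assertions follow.
\end{proof}

\begin{proposition}\label{linear-prop}
If $a\ge m$, then $\Gamma^m_a$ is the only homology of $\LL_a$ on $n=a+2m$ vertices, and $\dim\Gamma^m_a=g_m(n)$. If $a\ge m+1$ and $m\notin\{0,3\}$, then $\Gamma^m_a=\omega\Gamma^{m-1}_{a-1}$.
\end{proposition}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Sorting monomials by what happens at a vertex $b$ gives the exact sequence
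\begin{equation}\label{ses-eq}
0\to E\otimes\LL(S\setminus b)\to\LL(S)\to\bigoplus_j\LL(S\setminus\{b,j\})[1]\to0 .
\end{equation}
The module $E\otimes\Delta(a)$ has factors $\Delta(a+1)$ and $\Delta(a-1)$. Hence the quotient $\LL_a(S)/\xi_b\LL_{a-1}(S\setminus b)$ has the subcomplex $\LL_{a+1}(S\setminus b)$, with quotient $\bigoplus_j\LL_a(S\setminus\{b,j\})[1]$.

Suppose that $a\ge m-1$. By induction, these two complexes have homology only in degrees $m-1$ and $m$, respectively. The connecting map is $\pm\sum\xi_j:\bigoplus\Gamma^{m-1}_a\to\Gamma^{m-1}_{a+1}$, which is onto by Lemma~\ref{reg-lem}. Thus every homology class of $\LL_a$ in degree below $m$ is a multiple of $\xi_b$.

For $a\ge m$, we may apply this twice. Every such class is then a multiple of $\xi_b\xi_c$, for any $b$ and $c$, so $\Symm n$ acts trivially on it. The lowest nonzero homology group in degree below $m$ would therefore have nonzero coinvariants, contradicting Lemma~\ref{group-lem}.

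The dimension formula is now an Euler characteristic, because $\Hom_G(\Delta(a),E^{\otimes(a+2i)})$ has dimension $\binom{a+2i}{i}-\binom{a+2i}{i-1}$. Finally, the coinvariants of $\Gamma^m_a$ are $H_m(\Symm n;\LL_a)$. The last assertion follows from Lemmas~\ref{group-lem} and~\ref{reg-lem}(b).
\end{proof}

\subsection{Recovering the matching complex}

Let $e,h,f$ be the standard basis of the Lie algebra of $G$, and put $\Lambda=\F[f]/(f^3)$. Every $G$-module is a $\Lambda$-module graded by weights. Let $\DD$ be the bounded derived category of finite-dimensional graded $\Lambda$-modules, modulo the bounded complexes of free modules. It inherits a tensor product.

The module $\Sym^2E$ is free over $\Lambda$. Hence $\xi\otimes\zeta-\zeta\otimes\xi$ defines an isomorphism $\F\cong E\otimes E$ in $\DD$, and the interchange of the two factors acts as $-1$.

For a complex $Y$ whose weights have the parity of $|S|$, put
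\[
\HH(Y)_u=\Hom_\DD\bigl(E^{\otimes S}[\tfrac{|S|-u}{2}],\,Y\bigr).
\]
Tensoring morphisms gives associative and graded commutative products $\HH(Y)\otimes\HH(Y')\to\HH(Y\otimes Y')$.

These groups have a concrete description. Let $w_i\in\{3i,3i+1\}$ have the parity of $|S|$. Let $\Phi(Y)$ be the total complex of the sequence of weight spaces
\[
\cdots\to Y_{w_i}\to Y_{w_{i-1}}\to\cdots,
\]
where $Y_{w_i}$ sits in degree $i$ and the maps are $f$ or $f^2$. The complete free resolutions of $\F$ and $E$ show that $\HH(Y)$ is the homology of $\Phi(Y)\otimes\det(S)$.

Each matching contributes to $\LL(S)$ a tensor power of $E$. Its $\Phi$-homology is one-dimensional and lies in degree zero, and $\partial\varepsilon_{ij}$ represents $x_ix_j$. Thus the spectral sequence for the filtration by the number of edges has a single row, namely $C(S)$. Consequently
\[
\HH(\LL(S))=H(S),
\]
compatibly with permutations, products and contractions.

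Define $X^t(S)=\HH(O_t\LL(S))$ and $Y^t(S)=\HH(\LL(S)/O_t\LL(S))$. We have the exact sequence
\begin{equation}\label{les-eq}
H(n,u-2)\to Y^t(n,u-2)\to X^t(n,u)\to H(n,u)\to Y^t(n,u).
\end{equation}

The layers of the filtration are $\nabla(a)\otimes\LL_a$. As a $\Lambda$-module, $\nabla(a)$ is the sum of a free module and one Jordan block of size $(a\bmod3)+1$, and this block contains the highest weight. So $\Phi(\nabla(a))$ is exact if $a\equiv2\pmod3$. Otherwise its homology is $\F$, in degree $\lfloor a/3\rfloor$. Together with Proposition~\ref{linear-prop}, this gives the following rule.

\begin{quote}
$(*)$ Layer $a$ contributes nothing if $a\equiv2\pmod3$. Otherwise it contributes $\Gamma_a$ at $u=\lceil a/3\rceil$ and nothing at smaller $u$. If $3a\ge n$, then this is its only contribution.
\end{quote}

Say that $(n,u)$ is \emph{full} if $\Psi(H(n,u))=\Gamma^{k-1}_{3u}$ and $\Psi^+(\ker\Psi)=\Gamma^k_{3u-2}$.

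\begin{proposition}\label{trunc-prop}
Let $u\ge1$.
\begin{enumerate}
\item[(a)] $X^{3u}(n,u)=H(n,u)$ and $X^{3u-3}(n,u)=U(n,u)$. Moreover, $\Psi(H)$ and $\Psi^+(\ker\Psi)$ lie in $\Gamma$.
\item[(b)] If $3(t+1)\ge n$ and $t\le3u-9$, then $X^t(n,u)=0$ if and only if $U(n,u)=0$ and $(n,u-2)$ is full.
\item[(c)] If $u>\lceil t/3\rceil$ and $X^t(n,u')=0$ for all $u'>u$, then the sign representation is not a quotient of $X^t(n,u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (c). By Lemma~\ref{group-lem}, layer $a$ contributes to the $\Symm n$-hyperhomology of $\Phi(O_t\LL)$ only at indices at most $\lceil a/3\rceil$. Hence this hyperhomology vanishes at index $u$. Since $u$ is the lowest homological degree that can carry homology, the hyperhomology there is the space of coinvariants of $X^t(n,u)\otimes\det$.

Next we prove (a). By $(*)$, we have $X^{3u}(n,u)=H(n,u)$. The two top layers give a map $H(n,u)\to\Gamma_{3u}$ and a map from its kernel to $\Gamma_{3u-2}$. The kernel of the second map is $X^{3u-3}(n,u)$. Both maps commute with contractions, so they are determined by their values for $n=3u$ and $n=3u-2$, respectively.

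For these two values of $n$, the group $H(n,u)$ is the lowest homology by (C1). By Lemma~\ref{group-lem}, no layer below the top one contributes to the hyperhomology at index $u$. (For $n=3u$, the layer $a=3u-2$ has $m=1$.) So the coinvariants of $H(n,u)\otimes\det$ embed in the top layer, which is one-dimensional. Since $\psi$ and $\varphi$ are nonzero invariant functionals, the two maps are nonzero multiples of $\Psi$ and $\Psi^+$.

For (b), every layer above $t$ contributes only its copy of $\Gamma_a$. There are no differentials between these copies, because $\lceil a/3\rceil$ increases with $a$. Thus $Y^t(n,u')$ has factors $\Gamma_{3u'}$ and $\Gamma_{3u'-2}$ for $u'\ge u-2$. Now apply \eqref{les-eq}.
\end{proof}

\subsection{An exact sequence for the truncation}

Put
\[
X(S)_u=X^{3u-12}(S)_u .
\]
Since $O_t\otimes O_{t'}\subseteq O_{t+t'}$, Proposition~\ref{trunc-prop}(a) makes $X$ a module over $H$. The contractions act on $X$ and satisfy the Leibniz rule. We say that such a module is \emph{exact at $(n,u)$} if the analogue of (C2) is exact. Let $J_b=\sum_{j\ne b}(b\,j)$ be the sum of the transpositions that move $b$.

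\begin{proposition}\label{exact-prop}
The module $X$ is exact at $(n,u)$ whenever $n\le9u-44$. Moreover, $J_b(x_bw)=0$ for all $w\in X$.
\end{proposition}

\begin{proof}
Put $t=3u-18$, and apply $O_t$ and $\HH$ to \eqref{ses-eq}. We identify the four terms of the resulting exact sequence.

The first term is a sum of copies of $X(n-2,u-2)$ by definition. For the last two terms, the layers between $t$ and $3u-12$ contribute only at index $u-4$, by $(*)$. So these terms are $X(n,u)$ and a sum of copies of $X(n-2,u)$.

For the second term, consider the inclusion
\[
O_t(E\otimes\LL(S\setminus b))\subseteq E\otimes O_{t+3}\LL(S\setminus b).
\]
The quotient has layers $\nabla(t+2)\otimes\LL_{t+1}$, $\nabla(t+2)\otimes\LL_{t+3}$ and $\nabla(t+4)\otimes\LL_{t+3}$. The first two contribute nothing. Since $3(t+3)\ge n-1$, the third contributes only in homological degree $\frac{n-u}{2}+2$. As $E$ is invertible in $\DD$, the second term is therefore $X(n-1,u-1)$. The connecting map is $\sum x_j$, because $\partial\varepsilon_{bj}$ represents $x_bx_j$.

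For the last assertion, let $\langle\,,\rangle$ be the invariant form on $E$ with $\langle\xi,\zeta\rangle=1$. For $v\in E$, let $\theta_v:\LL(S\setminus b)\to\LL(S)$ be the odd derivation that kills edges and sends a vector $v'$ at vertex $j$ to $\langle v,v'\rangle\varepsilon_{bj}$. The graded commutator $[\partial,\theta_v]$ acts on generators by
\[
v'_j\mapsto v_bv'_j-v'_bv_j,\qquad \varepsilon_{jl}\mapsto v_j\varepsilon_{bl}+v_l\varepsilon_{jb}.
\]
Hence the restriction of $J_b$ to $E\otimes\LL(S\setminus b)$ is $G$-equivariantly homotopic to
\[
\sum_{j\text{ uncovered}}\bigl(2(b\,j)-1\bigr)=h\otimes h+2e\otimes f+2f\otimes e=-(\operatorname{ad}f)^2(e\otimes e).
\]
The last equality uses characteristic three. A map of this form on $E\otimes O_{t'}\LL$ factors through a complex of free $\Lambda$-modules. It is therefore zero in $\DD$.
\end{proof}

\section{Homology over $\Z_3$}\label{mod3-sec}

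\subsection{Primitive classes}

Let $s_m$ and $a_m$ be the unnormalized symmetrizer and antisymmetrizer of $\{1,\dots,m\}$. Both $s_3$ and $a_3$ kill $H([3])_1$. By (C6), both $s_4$ and $a_4$ kill $H([6])_2$.

\begin{lemma}\label{prim-lem}
Let $M$ be $H$ or $X$, and assume that $M$ is exact at $(n-1,u-1)$, $(n-2,u)$ and $(n-3,u-1)$. If $h=x_1w\in M(n,u)$ is primitive, then
\begin{equation}\label{gamma-eq}
h=\sum_j\gamma(2;j,1)\,\iota_{2j}w .
\end{equation}
If in addition $\iota_{3l}\iota_{2j}w=0$ for all $j$ and $l$, then $h\in H([3])_1\cdot M$.
\end{lemma}

\begin{proof}
We have $x_1\iota_{2j}w=\iota_{2j}h=0$, so $\iota_{2j}w=\sum_cx_cv_{jc}$ for some classes $v_{jc}$. The class $w-\sum_{j,c}\gamma(j;2,c)v_{jc}$ is killed by every $\iota_{2j}$. It is thus a multiple of $x_2$ and is killed by $x_1$. In the homology of $\M_4$, we have $x_1\gamma(j;2,c)=\gamma(2;j,1)x_c$. This proves \eqref{gamma-eq}.

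Under the additional hypothesis, $\iota_{2j}w$ is a multiple of $x_3$ for each $j\ne3$. It remains to note that $H(\{1,2,3,j\})_2=H([3])_1x_j$.
\end{proof}

\begin{lemma}\label{sym-lem}
Let $D$ be an $\F\Symm n$-module, where $n\ge5$.
\begin{enumerate}
\item[(a)] If $s_3$ and $a_3$ kill $D$, then $D$ is a sum of trivial and sign representations.
\item[(b)] Suppose that every $J_b$ kills $D$. If $n\equiv2\pmod3$, then $D=0$. If $n\equiv1\pmod3$ and both $s_4$ and $a_4$ kill $D$, then so do $s_3$ and $a_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the three transpositions on any triple have sum zero on $D$. The four such relations on $\{i,j,l,c\}$ show that $(i\,j)$ and $(l\,c)$ act identically. Since $n\ge5$, all transpositions act identically.

For (b), let $a_T$ be the antisymmetrizer of a set $T$ of size $m\ge1$. We have $a_{T\cup c}=a_T\bigl(1-\sum_{b\in T}(b\,c)\bigr)$. Summing over $c$ and using $J_b=0$, we get
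\[
\sum_{c\notin T}a_{T\cup c}=(n-m^2)\,a_T
\]
on $D$. The same identity holds for symmetrizers. The second claim is the case $m=3$. If $n\equiv2\pmod3$, then $n-m^2$ is never zero in $\F$, and descending from $m=n$ shows that $a_1=1$ kills $D$.
\end{proof}

\subsection{The range of slope $2/5$}

The space $\Gamma^1_3$ is the cycle space of $K_5$. It is spanned by the elements $\omega\xi^2$ and is the irreducible module $S^{(3,1,1)}$. The map $\Psi$ is nonzero on a pentagon in $\M_5$. Hence the classes $\Psi(\gamma_5)$ span $\Gamma^1_3$.

\begin{theorem}\label{five-thm}
\begin{enumerate}
\item[(a)] $\Psi$ maps $H(3u+2m,u)$ onto $\Gamma^m_{3u}$ whenever $m\le u$.
\item[(b)] If $0\le k\le u-3$, then $(n,u)$ is full, $U(n,u)=0$, and $\ker\Psi=xH$ in $H(n,u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\le2$, Proposition~\ref{linear-prop} shows that $\Gamma^m_{3u}$ is spanned by the classes $\Psi(\gamma_5^m\gamma_3^{u-m})$. For $3\le m\le u$, the same proposition and Lemma~\ref{reg-lem} give
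\begin{equation}\label{gen-eq}
\Gamma^m_{3u}=\Gamma^3_9\cdot\Psi(\gamma_5^{m-3}\gamma_3^{u-m}).
\end{equation}
So (a) holds for $m\le2$, and in general it reduces to the case $m=u=3$.

We prove (b) by induction on $k$, assuming (a) for $m\le k+1$. We have $\Gamma^k_{3u-2}=\xi\Gamma^k_{3u-3}=\Psi^+(xH)$. So $(n,u)$ is full and $\ker\Psi=U+xH$. It remains to prove that $P=U(n,u)$ is zero. For $k=0$, this is (C3).

Let $k\ge1$. By induction, $U(n-2,u)=U(n-5,u-1)=0$. In particular, every $h\in P$ is primitive, so $h=x_1w$. From $\Psi^+(h)=0$, we get $\Psi(w)=0$. Thus
\[
\Psi^+(w)\in\Gamma^{k+1}_{3u-5}=\xi\Gamma^{k+1}_{3u-6}=\Psi^+(xH),
\]
where the last equality uses $k+1\le u-2$. Subtracting an element of $xH$ from $w$ does not change $h$. We may therefore assume that $w\in U$.

By \eqref{gamma-eq}, $P$ is spanned by elements $\gamma(2;j,1)z$ with $z\in U$. Each of these lies in $P$ and is negated by a transposition, so $P$ has no trivial quotient. By induction and Proposition~\ref{trunc-prop}(b), we have $X^{3u-3}(n,u')=0$ for $u'>u$. Hence $P$ has no sign quotient, by parts (a) and (c) of that proposition.

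On the other hand, $\iota_{3l}\iota_{2j}w$ lies in $U(n-5,u-1)=0$. Lemma~\ref{prim-lem} shows that $s_3$ and $a_3$ kill $P$. By Lemma~\ref{sym-lem}(a), $P=0$.

We now know (b) unconditionally for $k\le1$, and in particular at $(15,5)$. It follows that $X^7(15,u')=0$ for $u'>5$. By \eqref{les-eq}, $X^7(15,5)$ is the cokernel of $\Psi:H(15,3)\to\Gamma^3_9$. The image of this map contains $\omega\Gamma^2_8$, which is spanned by the classes $\Psi(\gamma_5^3)$. By Lemma~\ref{reg-lem}(b), the cokernel, with its factor $\det$, is a sum of sign representations. Proposition~\ref{trunc-prop}(c) shows that it is zero. This proves (a), and hence (b), in general.
\end{proof}

\subsection{The range of slope $4/9$}

\begin{theorem}\label{nine-thm}
If $n<9u-56$, then $U(n,u)=0$ and $(n,u-2)$ is full.
\end{theorem}

\begin{proof}
Put $N(u)=9u-56$. By Proposition~\ref{trunc-prop}(b), we must show that $X(n,u)=0$ for $n<N(u)$. We use induction on $n$ and, for fixed $n$, downward induction on $u$.

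If $n\le N(u)$ and $X(n,u)\ne0$, then $n\ge3u-8$ by (C1) and Proposition~\ref{trunc-prop}(b). Hence $n\ge16$. By Proposition~\ref{exact-prop}, $X$ is exact at every pair used below.

\smallskip
\emph{Claim.} Let $n\le N(u)$. Suppose that $X(n-2,u)=0$ and that $X(n,u')=0$ for all $u'>u$. Then every $J_b$ kills $X(n,u)$, and $X(n,u)$ has no one-dimensional quotient.

\smallskip
Indeed, every class in $X(n,u)$ is primitive and hence a multiple of $x_b$. Proposition~\ref{exact-prop} gives the first assertion. Formula \eqref{gamma-eq} excludes a trivial quotient, as before. By Proposition~\ref{trunc-prop}(b), the hypothesis on $u'$ implies $X^{3u-12}(n,u')=0$ for $u'>u$. Part (c) of that proposition then excludes a sign quotient.

\smallskip
Now let $n<N(u)$, and put $P=X(n,u)$. The claim applies to $P$. If $n=N(u)-2$, then $n\equiv2\pmod3$, and $P=0$ by Lemma~\ref{sym-lem}(b).

Assume that $n\le N(u)-4$, and put $P'=X(n-5,u-1)$. By induction, $P'=0$ unless $n-5=N(u-1)$. In that case, the claim applies to $P'$, and $n-5\equiv1\pmod3$.

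Let $h=x_1w\in P$. Each $\iota_{3l}\iota_{2j}w$ lies in $P'$ and is primitive. We may write it as $x_cz_{jl}$, where $c$ is any vertex outside $\{1,2,3,j,l\}$. Choose $c=4$ whenever $4\notin\{j,l\}$.

Let $\pi_{jl}$ be the pentagon with consecutive vertices $2j$, $3l$, $jc$, $23$, $lc$ in the matching complex on $\{2,3,j,l,c\}$. Its only term with separate edges at $2$ and $3$ is $\pm e_{2j}e_{3l}x_c$. With suitable signs, the class $w-\sum\pm\pi_{jl}z_{jl}$ is therefore killed by every $\iota_{3l}\iota_{2j}$. Its product with $x_1$ lies in $P$ and is primitive. Lemma~\ref{prim-lem} gives
\begin{equation}\label{pent-eq}
h\in H([3])_1\cdot X+\sum_{j,l}\pm\,x_1\pi_{jl}z_{jl}.
\end{equation}
Each $x_1\pi_{jl}$ is a class on six vertices that include $1,2,3,4$. Hence $s_4$ and $a_4$ kill $P$.

Suppose that $P$ has a simple quotient $D$. Note that $x_1z_{jl}\in P'$. If all products of a pentagon with an element of $P'$ vanish in $D$, then $s_3$ and $a_3$ kill $D$ by \eqref{pent-eq}. So $D$ is one-dimensional, contrary to the claim for $P$.

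Otherwise, multiplication by some pentagon gives a nonzero $\Symm{n-5}$-map $P'\to D$. Its image is killed by $s_4$, by $a_4$, and by the elements $J_b$ of $\F\Symm{n-5}$. By Lemma~\ref{sym-lem}, the image is a sum of one-dimensional modules, contrary to the claim for $P'$. Thus $P=0$.
\end{proof}

\section{Integral homology}\label{int-sec}

Let $\beta:H(n,u)\to H(n,u+2)$ be the Bockstein homomorphism. It is a graded derivation, it kills $x$, $\gamma_3$ and $\gamma_5$, and it commutes with contractions up to sign. Its image consists of the reductions of the integral classes killed by $3$. By (C3) and (C4), every integral multiple of $x\gamma_3^2$ or of $\gamma_3^4$ lies in $\im\beta$. We write $y$ for a class in $H(12,2)$ such that $\beta y$ is a given product $\gamma_3^4$.

Let $Z$ consist of those $\sigma\in\Gamma$ such that $\xi_T\sigma=\Psi(c)$ for some set $T$ of new vertices and some class $c$ with $\Psi(\beta c)=0$. Multiplying $c$ by $\gamma_3$, we may make $T$ as large as we like. Since $\omega\xi^2$ is the image of an integral class, $Z$ is admissible.

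\begin{lemma}\label{Z-lem}
\begin{enumerate}
\item[(a)] $\Psi(c)\in Z$ if and only if $\Psi(\beta c)=0$.
\item[(b)] If $h\in xH$ and $\beta h=0$, then $\Psi^+(h)\in Z$.
\item[(c)] For $a\ge m+1$, the space $Z^m_a$ is spanned by the monomials $\omega^m\xi^{a-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\gamma_3$ preserves the defect, raises $u$, and acts injectively after applying $\Psi$. So in (a) and (c), we may move into the range of Theorem~\ref{five-thm}, where $\ker\Psi=xH$. As $\beta$ preserves $xH$, the element $\Psi(\beta c)$ depends only on $\Psi(c)$ in this range. This gives (a).

For (b), write $h=\sum x_jw_j$ and put $c=\sum_j\gamma(b;b',j)w_j$, where $b$ and $b'$ are new vertices. Then
\[
\Psi(c)=\pm\xi_b\xi_{b'}\Psi^+(h),\qquad
\Psi(\beta c)=\pm\xi_b\xi_{b'}\Psi^+(\beta h)=0 .
\]

For (c), let $\sigma\in Z^m$, and write $\xi_T\sigma=\Psi(c)$ with $T$ large and $\Psi(\beta c)=0$. Then $\xi^{12}\xi_T\sigma=\pm\Psi(\beta(yc))$. By \eqref{gen-eq}, the class $yc$ is congruent modulo $xH$ to a sum of products $c_0\gamma_5^m\gamma_3^j$ with $c_0\in H(15,3)$. Since $\Psi(\beta c_0)\in\Gamma^0$,the element $\xi^{12}\xi_T\sigma$ is a combination of monomials in $\omega$ and $\xi$.

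By Lemma~\ref{reg-lem}(a), $Z^m$ is finitely generated under multiplication by $\xi$. Hence $N^m_a=0$ for $m\ge1$ and all large $a$. By Lemma~\ref{reg-lem}(b), $N^m_a=0$ for all $a\ge m+1$. Induction on $m$ completes the proof.
\end{proof}

\begin{proposition}\label{bock-prop}
If $0\le k\le u-3$ or $n\le9u-72$, then $\ker\beta=\im\beta$ in $H(n,u)$.
\end{proposition}

\begin{proof}
Let $h\in H(n,u)$ satisfy $\beta h=0$. By Lemma~\ref{Z-lem}(a), we have $\Psi(h)\in Z^{k-1}_{3u}$.

Suppose first that $k\le u-3$. By Lemma~\ref{Z-lem}(c), $\Psi(h)$ is a combination of classes $\Psi(\gamma_5^{k-1}\gamma_3^{u-k+1})$. These products lie in $\im\beta$, because $u-k+1\ge4$. After subtracting them, we may assume that $h\in\ker\Psi=xH$.

Now $\Psi^+(h)\in Z^k_{3u-2}$ by Lemma~\ref{Z-lem}(b). So $\Psi^+(h)$ is a combination of classes $\Psi^+(x\gamma_5^k\gamma_3^{u-k-1})$. These products also lie in $\im\beta$, because $u-k-1\ge2$. What remains after subtracting them lies in $U(n,u)=0$.

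Suppose next that $n\le9u-72$. By Theorem~\ref{nine-thm}, $\Psi$ is onto $\Gamma$ at the pairs $(n-1,u-1)$, $(n-12,u-4)$ and $(n-13,u-5)$. The same theorem shows that $U$ vanishes at $(n,u)$ and $(n-12,u-2)$. As in the proof of Theorem~\ref{five-thm}, it follows that $\ker\Psi=xH$ in $H(n,u)$.

Lemma~\ref{reg-lem}(a) gives $Z^{k-1}_{3u}=\xi^{12}Z^{k-1}_{3u-12}$. Thus $\Psi(h)$ is a sum of terms $\Psi(\gamma_3^4c)$ with $\Psi(\beta c)=0$. Each such term equals $\Psi(\beta(yc))$. Subtracting the classes $\beta(yc)$, we may again assume that $h\in xH$.

Then $\Psi^+(h)\in Z^k_{3u-2}=\xi^{13}Z^k_{3u-15}$. So $\Psi^+(h)$ is a sum of terms $\Psi^+(\gamma_3^4xc)$ with $c\in H(n-13,u-5)$ and $\Psi(\beta c)=0$. The class $x\beta c$ lies in $U(n-12,u-2)=0$. Hence $\gamma_3^4xc=\beta(yxc)$. What remains after subtracting these classes lies in $U(n,u)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
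Let $(n,u)$ lie in either range, and put $B=\tilde H_d(\M_n;\Z_{(3)})$. By Proposition~\ref{bock-prop}, every element of $B$ is congruent modulo $3B$ to an element killed by $3$. Hence $3B=9B$, and Nakayama's lemma gives $3B=0$. In the range of Theorem~\ref{main1}, $B$ is the whole integral homology group by (C5).

By Theorems~\ref{five-thm} and~\ref{nine-thm}, $(n,u)$ is full and $U(n,u)=0$. Proposition~\ref{linear-prop} gives
\[
\dim H(n,u)=\dim\Gamma^k_{3u-2}+\dim\Gamma^{k-1}_{3u}=g_k(n)+g_{k-1}(n).
\]
By the universal coefficient theorem, this is the sum of the ranks of the $3$-primary groups in degrees $d$ and $d-1$. Degree $d-1$ has defect $k-3$, and either it lies in the same range or its homology is zero. Solving the recursion yields the rank $e_k(n)$.
\end{proof}

\section{Concluding remarks and open problems}

The proof of Proposition~\ref{bock-prop} also provides generators. In the range of Theorem~\ref{main1}, the integral homology is generated by the products $\gamma_5^{k-1}\gamma_3^{u-k+1}$ and $x\gamma_5^k\gamma_3^{u-k-1}$. For $k\le2$, generators of this kind were found in \cite{SW}.

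The conjecture in \cite{J2} also asserts the converse of Theorem~\ref{main1}, namely that the group is not a nontrivial elementary $3$-group for any other $d$. This would follow from the conjectured existence of $5$-torsion, which we do not treat here.

We have not proved that the range in Theorem~\ref{main2} is optimal, and we do not expect the additive constant to be. The losses come from Propositions~\ref{exact-prop} and~\ref{bock-prop}. We propose the following sharp form.

\begin{conjecture}
Let $u=n-2d-2\ge4$ and $k\ge0$. The group $\tilde H_d(\M_n;\Z_{(3)})$ is killed by $3$ if and only if $n<9u-20$, and in that case its rank is $e_k(n)$.
\end{conjecture}

There is some evidence for this. The value $e_2(14)=2157$ is the $3$-rank of $\tilde H_4(\M_{14};\Z)$ computed in \cite{J2}, although this group lies outside both of our ranges. For $u=4$ and $u=5$, the line $n=9u-20$ meets the first infinite groups. For $u=6$, it gives $(n,d)=(34,13)$, where Jonsson \cite{J2} found an element of order $9$ in the homology of a subcomplex of the chain complex obtained by symmetrization.

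\end{document}
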